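\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}
\newtheorem{defi}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\rk}{rk}
\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}

\title[Inverse Kazhdan--Lusztig polynomials of Dowling geometries]{Inverse Kazhdan--Lusztig polynomials of\\ Dowling geometries and garlands of cacti}
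\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni and Larson asked for a combinatorial interpretation of the inverse Kazhdan--Lusztig polynomials of Dowling geometries, and noted that none is known even for braid matroids. We solve this problem. For the complete graph on $n+1$ vertices, the coefficient of $t^k$ counts graphs on $\{1,\dots,n\}$ with $k$ triangles in which each component consists of triangular cacti strung along a path that starts at its smallest vertex. For a Dowling geometry, one counts the same graphs together with balanced labellings by the group.

The proof treats inverse Kazhdan--Lusztig polynomials as an inverse for the contraction product of graphic functions, and solves the resulting functional equations in closed form. We also obtain a closed formula for the inverse $Z$-polynomials of braid matroids, which proves their log-concavity, and a formula for the reflection arrangements of type $G(q,q,n)$.
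\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}
Elias, Proudfoot and Wakefield~\cite{EPW} attached to each matroid $M$ a Kazhdan--Lusztig polynomial $P_M(t)$. Gao and Xie~\cite{GX} introduced the \emph{inverse Kazhdan--Lusztig polynomial} $Q_M(t)$, which, up to sign, is the inverse of $P$ in the incidence algebra of the lattice of flats. Both polynomials have nonnegative coefficients~\cite{BHMPW}. The proof of this fact uses Hodge theory and does not say what the coefficients count. Formulas for $Q_M$ are known for a few families, including uniform~\cite{GX}, paving~\cite{FNV} and fan~\cite{GLL} matroids.

Braid matroids, the matroids of the complete graphs $\K_n$, have been a test case since the beginning of the subject. Ferroni and Larson~\cite{FL1} showed that the coefficients of $P_{\K_n}$ count simple quasi series-parallel matroids. They recently extended their description to Dowling geometries~\cite{FL2}, a family that contains the braid matroids and the reflection arrangements of type $B$. On the inverse side, Gao, Proudfoot, Yang and Zhang~\cite{GPYZ} found the leading coefficient of $Q_{\K_n}$. The full polynomial remained without an interpretation.

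\begin{problem*}[{\cite[Problem~5.1]{FL2}}]
Give a combinatorial interpretation of the coefficients of the inverse Kazhdan--Lusztig polynomials of Dowling geometries, and in particular of braid matroids.
\end{problem*}

This paper has two aims. The first is to solve this problem for every rank and every finite group. The second is to derive explicit formulas from the solution.

\subsection{Functional equations}
We use the method of Khoroshkin and Lyskov~\cite{KL}. They regard an invariant of connected graphs as a \emph{graphic function}, and multiply such functions by Schmitt's rule~\cite{Sch}
\[
(\phi*\psi)(\Gamma)=\sum_{I\vdash\Gamma}\phi(\Gamma/I)\prod_{B\in I}\psi(\Gamma|_B).
\]
Here $I$ runs over the partitions of the vertex set into connected blocks. In their setting, Koszul dual contractads have mutually inverse graphic functions up to signs. On a family of graphs closed under contraction, this relation becomes a functional equation for generating series.

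The polynomials $P$ and $Q$ form another pair that is inverse for $*$ up to signs. For complete graphs we therefore get an equation involving composition of series. For Dowling geometries we get a composition times one further factor. The substitution that solves both equations is
\[
w=x\,e^{tw^2/2},
\]
which defines the generating series of rooted triangular cacti.

Triangular cacti already appear in the leading coefficients of $P_{\K_{2k}}$, see~\cite{EPW,FL1}. The form of our solution was suggested by the generating series for series-parallel matroids in~\cite{FL1}. The proofs below do not use the results of~\cite{FL1,FL2}.

\subsection{Garlands}
A \emph{garland} is a connected simple graph, on a finite set of integers, with two properties:
\begin{itemize}
\item every block (in the sense of $2$-connectivity) is a triangle or a bridge;
\item the bridges form a path, possibly without edges, that starts at the smallest vertex.
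\end{itemize}
A \emph{garland forest} is a graph whose components are garlands. We write $\D_n$ for the Dowling geometry of rank $n$ over a group $G$ of order $q$.

\begin{theorem*}[Theorem~\ref{thm:braid}, Theorem~\ref{thm:dowling}]\hfill
\begin{itemize}
\item The coefficient of $t^k$ in $Q_{\K_{n+1}}(t)$ is the number of garland forests on $[n]=\{1,\dots,n\}$ with $k$ triangles.
\item The coefficient of $t^k$ in $Q_{\D_n}(t)$ is the number of garland forests on $[n]$ with $k$ triangles, equipped with a labelling of the edges by $G$ that is balanced on every triangle.
\item The generating series is
\[
\sum_{n\ge0}Q_{\D_n}(t)\,\frac{x^n}{q^n\,n!}=\Bigl((1-w)^{t-1}e^{tw+tw^2/2}\Bigr)^{1/q}.
\]
\end{itemize}
\end{theorem*}

The same computation determines the \emph{inverse $Z$-polynomial} $Y_M$ of~\cite{FMSV,GRX}, whose log-concavity was conjectured in~\cite{GRX}.

\begin{theorem*}[Theorem~\ref{thm:Y}]
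For every $n\ge0$,
\[
Y_{\K_{n+1}}(t)=n!\sum_{i=0}^{n}\frac{1}{\min(i,n-i)!}\Bigl(\frac{n+1}{2}\Bigr)^{\min(i,n-i)}t^i .
\]
In particular, this polynomial is log-concave.
\end{theorem*}

Finally, Theorem~\ref{thm:typeD} computes $Q$ for Dowling geometries with their joints deleted. This includes type $D$, and completes the computation for the infinite families of complex reflection arrangements.

\subsection{Structure of the paper}
In \S\ref{sec:prelim} we recall the definitions and a characterization of $Q_M$. In \S\ref{sec:series} we derive the functional equations. In \S\ref{sec:garlands} we enumerate garlands and prove the main theorem. The explicit formulas are collected in \S\ref{sec:formulas}.

\section{Kazhdan--Lusztig polynomials}\label{sec:prelim}
This section fixes notation and lists the known results on which the paper relies. All matroids are loopless. The invariants we consider depend only on the lattice of flats.

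\subsection{Definitions}
For a flat $F$ of $M$, we denote the restriction by $M|F$ and the contraction by $M/F$. Let $\mu(M)$ be the M\"obius number of the lattice of flats; its sign is $(-1)^{\rk M}$. A polynomial $f$ is \emph{$r$-palindromic} if $t^rf(1/t)=f(t)$.

The Kazhdan--Lusztig polynomial satisfies $P_M=1$ in rank $0$ and $\deg P_M<\frac12\rk M$ in positive rank~\cite{EPW}. By~\cite{PXY}, the polynomial
\[
Z_M(t)=\sum_F t^{\rk F}P_{M/F}(t)
\]
is $(\rk M)$-palindromic.

\begin{defi}[\cite{GX,FMSV}]
The inverse Kazhdan--Lusztig polynomial is defined by $Q_M=1$ in rank $0$ and by
\begin{equation}\label{eq:defQ}
\sum_F(-1)^{\rk F}Q_{M|F}(t)\,P_{M/F}(t)=0
\end{equation}
in positive rank. The inverse $Z$-polynomial is
\begin{equation}\label{eq:defY}
Y_M(t)=\sum_F Q_{M|F}(t)\;t^{\rk(M/F)}\,|\mu(M/F)| .
\end{equation}
\end{defi}

Like $P$, the polynomial $Q$ is multiplicative on direct sums~\cite{GX}. The following characterization is known (see~\cite{FMSV,GRX}). We include the short proof, since all our computations depend on it.

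\begin{lemma}\label{lem:criterion}
Let $M$ have rank $r>0$. Then $\deg Q_M<r/2$ and $Y_M$ is $r$-palindromic. Moreover, $Q_M$ is the only polynomial $R$ of degree less than $r/2$ for which $Y_M-Q_M+R$ is $r$-palindromic.
\end{lemma}

\begin{proof}
The degree bound follows from~\eqref{eq:defQ} by induction on $r$.

Work in the incidence algebra of the lattice of flats over $\mathbb Z[t^{\pm1}]$, and let $\rho$ denote the length of an interval. There $Z=(t^{\rho})\cdot P$. The inverse of $P$ is $(-1)^\rho Q$, and the inverse of $t^\rho$ is $t^\rho\mu$. Hence $Z^{-1}=(-1)^\rho Y$. The map $f\mapsto t^\rho f(1/t)$ is a ring automorphism that fixes $Z$. It therefore fixes $Z^{-1}$, so $Y_M$ is $r$-palindromic.

Finally, $R-Q_M$ is $r$-palindromic of degree less than $r/2$, and so it is zero.
\end{proof}

Note that $Y_M-Q_M$ involves $Q$ only for proper flats. Lemma~\ref{lem:criterion} thus allows us to verify a proposed formula for $Q$ by induction on the rank.

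\subsection{Dowling geometries}\label{sec:dowlingdef}
Fix a group $G$ of order $q\ge1$. The ground set of $\D_n$ consists of a \emph{joint} for each $i\in[n]$, and an \emph{edge} $(i,j,g)$ for each $i<j$ and $g\in G$. We use the following facts from~\cite{Dow}.
\begin{itemize}
\item[(i)] A flat $F$ is given by a subset $S\subset[n]$, a partition $\pi$ of $[n]\setminus S$, and, for each block $B\in\pi$, a map $B\to G$ taken up to translation. There are $q^{|B|-1}$ choices for the block $B$.
\item[(ii)] The restriction to $F$ has the lattice of flats of $\D_{|S|}\oplus\bigoplus_{B\in\pi}\K_{|B|}$. The contraction has the lattice of flats of $\D_{|\pi|}$.
\item[(iii)] The number $\mu_k:=|\mu(\D_k)|$ equals $\prod_{i=0}^{k-1}(1+iq)$.
\end{itemize}
For $q=1$, the matroid $\D_n$ is the braid matroid of $\K_{n+1}$. For a cyclic group of order $q\ge2$, it is the matroid of the reflection arrangement of $G(q,1,n)$.

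\section{Generating series}\label{sec:series}
In this section we turn~\eqref{eq:defY} into functional equations, first for complete graphs and then for Dowling geometries.

We call a series $\sum_n a_n(t)x^n$ \emph{self-reciprocal} if each $a_n$ is $n$-palindromic. Equivalently, the series is fixed by the substitution
\[
\sigma\colon (x,t)\mapsto(tx,1/t).
\]
Since $\sigma$ is a ring automorphism that preserves the $x$-adic order, products of self-reciprocal series are self-reciprocal. So are rational powers of such series with constant term $1$.

\subsection{Complete graphs}
The flats of a connected graph $\Gamma$ are the partitions $I\vdash\Gamma$ into connected blocks. The restriction to $I$ is the direct sum of the graphs $\Gamma|_B$, and the contraction is $\Gamma/I$. Define graphic functions
\[
\widehat Q(\Gamma)=(-1)^{|V_\Gamma|-1}Q_\Gamma(t),\qquad
\mathsf m(\Gamma)=t^{|V_\Gamma|-1}|\mu(\Gamma)| .
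\]
Let $\varepsilon$ be the unit for $*$, which equals $1$ on the one-vertex graph and $0$ on all others. By multiplicativity of $Q$, equations~\eqref{eq:defQ} and~\eqref{eq:defY} read
\[
P*\widehat Q=\varepsilon,\qquad Y=\mathsf m*Q .
\]

For a graphic function $\phi$, put $F_\K(\phi)=\sum_{n\ge1}\phi(\K_n)\,x^n/n!$. Induced subgraphs and contractions of complete graphs are complete. This gives the composition rule of~\cite[\S2.2]{KL}, which for this family is the classical compositional formula:
\[
F_\K(\phi*\psi)=F_\K(\phi)\circ F_\K(\psi).
\]

\begin{prop}\label{prop:braid}
Let $\cQ=F_\K(Q)$. Then
\[
F_\K(Y)=-\frac1t\log\bigl(1-t\cQ\bigr).
\]
Moreover, $\cQ$ is the only series $\cB=\sum_{n\ge1}B_n(t)\,x^n/n!$ with polynomial coefficients such that
\begin{itemize}
\item[(a)] $B_1=1$, and $\deg B_{n+1}<n/2$ for all $n\ge1$;
\item[(b)] the series $\cB'/(1-t\cB)$ is self-reciprocal, where $'$ denotes $d/dx$.
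\end{itemize}
\end{prop}

\begin{proof}
Since $|\mu(\K_n)|=(n-1)!$, we have $F_\K(\mathsf m)=-\frac1t\log(1-tx)$. The composition rule gives the first claim. Differentiating it, we get
\[
\frac{\cQ'}{1-t\cQ}=\sum_{n\ge0}Y_{\K_{n+1}}\frac{x^n}{n!}.
\]
The matroid of $\K_{n+1}$ has rank $n$, so $\cQ$ satisfies (a) and (b) by Lemma~\ref{lem:criterion}.

Conversely, suppose that $\cB$ satisfies (a) and (b), and that $B_m=Q_{\K_m}$ for all $m\le n$, where $n\ge1$. Then the coefficient of $x^n/n!$ in $\cB'/(1-t\cB)$ is $Y_{\K_{n+1}}-Q_{\K_{n+1}}+B_{n+1}$. Lemma~\ref{lem:criterion} gives $B_{n+1}=Q_{\K_{n+1}}$.
\end{proof}

\subsection{Dowling geometries}
Put
\[
\cF_q=\sum_{n\ge0}Q_{\D_n}\frac{x^n}{n!},\qquad
\cY_q=\sum_{n\ge0}Y_{\D_n}\frac{x^n}{n!},\qquad
\mathcal M_q=\bigl(1-t\,\cQ(qx)\bigr)^{-1/q}.
\]

\begin{prop}\label{prop:dowling}
We have $\cY_q=\cF_q\,\mathcal M_q$. Moreover, $\cF_q$ is the only series $\sum_{n\ge0} R_n(t)\,x^n/n!$ with polynomial coefficients such that $R_0=1$, $\deg R_n<n/2$ for $n\ge1$, and its product with $\mathcal M_q$ is self-reciprocal.
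\end{prop}

\begin{proof}
By \S\ref{sec:dowlingdef}, equation~\eqref{eq:defY} becomes
\[
Y_{\D_n}=\sum_{S\subset[n]}Q_{\D_{|S|}}\sum_{\pi}\;t^{|\pi|}\mu_{|\pi|}\prod_{B\in\pi}q^{|B|-1}Q_{\K_{|B|}},
\]
where $\pi$ runs over the partitions of $[n]\setminus S$. The generating series of the inner sum is the composition of
\[
\sum_{k\ge0}t^k\mu_k\frac{x^k}{k!}=(1-qtx)^{-1/q}
\qquad\text{with}\qquad
\sum_{m\ge1}q^{m-1}Q_{\K_m}\frac{x^m}{m!}=\frac{\cQ(qx)}{q}.
\]
This composition is $\mathcal M_q$, which proves the first claim. Uniqueness follows from Lemma~\ref{lem:criterion} by the same induction as in Proposition~\ref{prop:braid}.
\end{proof}

\section{Garlands and the main theorem}\label{sec:garlands}
In this section we compute the generating series of garland forests. We then check that it satisfies the conditions of \S\ref{sec:series}. All series are exponential in $x$, which marks vertices, and $t$ marks triangles.

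\subsection{Enumeration of garlands}
A \emph{triangular cactus} is a connected graph all of whose blocks are triangles. A single vertex is allowed. A rooted triangular cactus consists of a root and a set of triangles containing it, with a rooted cactus attached at each of the other two vertices of each triangle. Its generating series $w=w(x,t)$ is therefore determined by
\begin{equation}\label{eq:w}
w=x\,e^{tw^2/2}.
\end{equation}
Differentiating~\eqref{eq:w} gives
\begin{equation}\label{eq:dw}
w'=\frac{e^{tw^2/2}}{1-tw^2},\qquad xw'=\frac{w}{1-tw^2}.
\end{equation}
A cactus with $k$ triangles has $2k+1$ vertices. So $w$ is a combination of the monomials $t^kx^{2k+1}$, and
\begin{equation}\label{eq:sigmaw}
\sigma(w)=tw .
\end{equation}

Similarly, a garland forest with $n$ vertices and $k$ triangles satisfies
\begin{equation}\label{eq:defect}
n-2k=\#\{\text{components}\}+\#\{\text{bridges}\}.
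\end{equation}
In particular, $k<n/2$ whenever $n\ge1$.

Let $\kappa_m(t)$ enumerate the garlands on $[m]$, and let $\cA(x)$ be the generating series of garland forests.

\begin{lemma}\label{lem:A}
We have
\[
\sum_{m\ge1}\kappa_m(t)\frac{x^m}{(m-1)!}=\frac{w}{1-w},
\qquad
\cA=(1-w)^{t-1}e^{tw+tw^2/2}.
\]
\end{lemma}

\begin{proof}
Consider pairs $(H,v)$, where $H$ is a connected graph on $[m]$ whose blocks are triangles and bridges, and the bridges form a path starting at the vertex $v$. Deleting the bridges identifies such a pair with a nonempty sequence of rooted triangular cacti, the roots being the vertices of the path. These pairs therefore have generating series $w/(1-w)$.

By symmetry, each choice of $v$ gives the same enumerator. The choice $v=1$ gives the garlands. Hence the pairs on $[m]$ are enumerated by $m\kappa_m$, which is the first identity.

By the exponential formula, $\log\cA=\sum_m\kappa_m x^m/m!$. So the first identity says that
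\[
x(\log\cA)'=\frac{w}{1-w}.
\]
Using $w$ as the variable and applying~\eqref{eq:dw}, we obtain
\[
\frac{d\log\cA}{dw}=\frac{1-tw^2}{1-w}=\frac{1-t}{1-w}+t+tw .
\]
Integration from $w=0$ gives the second identity.
\end{proof}

\subsection{Braid matroids}

\begin{theorem}\label{thm:braid}
The coefficient of $t^k$ in $Q_{\K_{n+1}}(t)$ is the number of garland forests on $[n]$ with $k$ triangles. The generating series are
\begin{gather}
\cQ=\frac{1-(1-tw)(1-w)^te^{tw}}{t},\qquad \cQ'=\cA,\label{eq:Qclosed}\\
\sum_{n\ge0}Y_{\K_{n+1}}(t)\frac{x^n}{n!}=\frac{\cA}{1-t\cQ}=\frac{e^{tw^2/2}}{(1-w)(1-tw)}.\label{eq:Yclosed}
\end{gather}
\end{theorem}

\begin{proof}
Define $\cB$ by $1-t\cB=(1-tw)(1-w)^te^{tw}$. It has zero constant term, and
\[
-\frac1t\log(1-t\cB)=-\frac1t\log(1-tw)-\log(1-w)-w .
\]
The derivative of the right-hand side with respect to $w$ is
\[
\frac1{1-tw}+\frac1{1-w}-1=\frac{1-tw^2}{(1-w)(1-tw)} .
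\]
By~\eqref{eq:dw}, it follows that
\begin{equation}\label{eq:Bprime}
\frac{\cB'}{1-t\cB}=\frac{e^{tw^2/2}}{(1-w)(1-tw)} .
\end{equation}
By~\eqref{eq:sigmaw}, the substitution $\sigma$ exchanges $w$ and $tw$ and fixes $tw^2$. So the series~\eqref{eq:Bprime} is self-reciprocal. This is condition (b) of Proposition~\ref{prop:braid}.

Multiplying~\eqref{eq:Bprime} by $1-t\cB$ and using Lemma~\ref{lem:A}, we get
\[
\cB'=(1-w)^{t-1}e^{tw+tw^2/2}=\cA .
\]
Thus the coefficient of $x^{n+1}/(n+1)!$ in $\cB$ is the polynomial that enumerates garland forests on $[n]$. It equals $1$ for $n=0$, and by~\eqref{eq:defect} it has degree less than $n/2$ for $n\ge1$. This is condition (a).

Hence $\cB=\cQ$, and all the assertions follow.
\end{proof}

\begin{example}
A garland forest without triangles is a set of paths, each starting at its smallest vertex. Closing each path into a cycle gives a permutation, so the constant term of $Q_{\K_{n+1}}$ is $n!$.

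There are ten garland forests on $[4]$ with one triangle. Four consist of a triangle and an isolated vertex. The other six consist of a triangle with a pendant edge that contains the vertex $1$. Thus $Q_{\K_5}=24+10t$. The neighbouring values are
\[
Q_{\K_4}=6+t,\qquad Q_{\K_6}=120+86t+15t^2,\qquad Q_{\K_7}=720+756t+280t^2 .
\]
\end{example}

\subsection{Dowling geometries}

\begin{defi}
A balanced labelling of a garland forest assigns an element $g_{ij}\in G$ to each edge $\{i<j\}$, so that $g_{ij}g_{jl}=g_{il}$ for every triangle $\{i<j<l\}$.
\end{defi}

A labelled garland forest can thus be viewed as a set of edges of $\D_n$.

\begin{theorem}\label{thm:dowling}
The coefficient of $t^k$ in $Q_{\D_n}(t)$ is the number of garland forests on $[n]$ with $k$ triangles, equipped with a balanced labelling. The generating series are
\[
\cF_q(x)=\cA(qx)^{1/q},\qquad
\cY_q(x)=\left(\frac{e^{tw^2/2}}{(1-w)(1-tw)}\right)^{1/q}\Bigg|_{\,w=w(qx,t)} .
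\]
\end{theorem}

\begin{proof}
Distinct triangles of a garland share no edge. Each bridge admits $q$ labels and each triangle admits $q^2$. By~\eqref{eq:defect}, a garland with $m$ vertices therefore has $q^{m-1}$ balanced labellings. So labelled garland forests have generating series
\[
\exp\Bigl(\sum_{m\ge1}q^{m-1}\kappa_m\frac{x^m}{m!}\Bigr)=\cA(qx)^{1/q}.
\]
This series has constant term $1$. By~\eqref{eq:defect}, its coefficient of $x^n$ has degree less than $n/2$ for $n\ge1$. Its product with $\mathcal M_q$ is
\[
\left(\frac{\cA(qx)}{1-t\,\cQ(qx)}\right)^{1/q},
\]
which is self-reciprocal by~\eqref{eq:Yclosed}. Proposition~\ref{prop:dowling} now gives both formulas.
\end{proof}

\begin{example}
We have $Q_{\D_2}=1+q$ and $Q_{\D_3}=(1+q)(1+2q)+q^2t$. For the arrangement of type $B_3$ this gives $15+4t$. As expected in rank three, the coefficient $4$ is the difference between the numbers of lines and points of the matroid, namely $13-9$.
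\end{example}

\section{Explicit formulas}\label{sec:formulas}
In this section we extract coefficients from the series of \S\ref{sec:garlands}, and then treat the arrangements of type $G(q,q,n)$. We use Lagrange inversion for~\eqref{eq:w} in two forms. For a power series $\Phi$, and for $j\ge1$ and $m=j+2k$,
\[
[x^n]\,\Phi(w)=[w^n]\,\Phi(w)(1-tw^2)e^{ntw^2/2},
\qquad
[x^m]\,w^j=\frac jm\,\frac{(mt/2)^k}{k!}.
\]

\subsection{Coefficients of \texorpdfstring{$Q$}{Q}}

\begin{corollary}\label{cor:sum}
We have
\[
Q_{\D_n}(t)=\sum_{\pi}q^{\,n-|\pi|}\prod_{B\in\pi}\kappa_{|B|}(t),
\qquad
\kappa_m(t)=(m-1)!\sum_{0\le k<m/2}\frac{m-2k}{m}\,\frac{(mt/2)^k}{k!},
\]
where $\pi$ runs over the set partitions of $[n]$.
\end{corollary}

\begin{proof}
The first formula restates Theorem~\ref{thm:dowling}. The second follows from Lemma~\ref{lem:A}, since $\kappa_m=(m-1)!\,[x^m]\sum_{j\ge1}w^j$.
\end{proof}

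The number of triangular cacti on $[2k+1]$ is the top coefficient of $\kappa_{2k+1}$, namely
\[
\tau_k=(2k-1)!!\,(2k+1)^{k-1}.
\]
The next statement extends to all groups the leading coefficients found for braid matroids in~\cite{GPYZ}.

\begin{corollary}
For $n\ge1$, the polynomial $Q_{\D_n}$ has degree exactly $\lfloor(n-1)/2\rfloor$. Its leading coefficient is given by
\begin{align*}
[t^k]\,Q_{\D_{2k+1}}&=q^{2k}\tau_k,\\
[t^k]\,Q_{\D_{2k+2}}&=q^{2k}\,\frac{(2k+1)!\,(k+1)^{k-2}}{k!}\Bigl(q(k+1)+\frac{k+3}{3}\Bigr).
\end{align*}
\end{corollary}

\begin{proof}
By~\eqref{eq:defect}, a garland forest with $2k+1$ vertices and $k$ triangles is a single cactus. This gives the first formula.

With $2k+2$ vertices and $k$ triangles, there are two possibilities. The first is a single garland with one bridge. By Corollary~\ref{cor:sum} there are $(2k+1)!\,(k+1)^{k-1}/k!$ of these, each with $q^{2k+1}$ labellings.

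The second is a disjoint union of two cacti, which has $q^{2k}$ labellings. By~\eqref{eq:dw}, unrooted cacti have generating series
\[
\int w\,\frac{dx}{x}=\int(1-tw^2)\,dw=w-\frac{tw^3}{3}.
\]
So the number of such unions is
\begin{multline*}
\frac{(2k+2)!}{2}\,[t^kx^{2k+2}]\Bigl(w^2-\frac23tw^4+\frac19t^2w^6\Bigr)\\
=\frac{(2k+1)!\,(k+1)^{k-2}}{2\,k!}\Bigl(2(k+1)^2-\frac83k(k+1)+\frac23k(k-1)\Bigr).
\end{multline*}
The last bracket equals $2(k+3)/3$. Adding the two contributions gives the second formula.
\end{proof}

\subsection{Inverse \texorpdfstring{$Z$}{Z}-polynomials}

\begin{theorem}\label{thm:Y}
Write $Y_{\K_{n+1}}(t)=\sum_{i=0}^ny_it^i$. Then
\[
y_i=y_{n-i}=\frac{n!}{i!}\Bigl(\frac{n+1}{2}\Bigr)^i\qquad\text{for }0\le i\le n/2 ,
\]
and $y_i^2>y_{i-1}y_{i+1}$ for $0<i<n$.
\end{theorem}

\begin{proof}
By~\eqref{eq:Yclosed} and Lagrange inversion,
\begin{align*}
Y_{\K_{n+1}}
&=n!\,[w^n]\,\frac{1-tw^2}{(1-w)(1-tw)}\,e^{(n+1)tw^2/2}\\
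&=n!\,[w^n]\Bigl(1+\sum_{j\ge1}(1+t^j)w^j\Bigr)\sum_{i\ge0}\frac{t^iw^{2i}}{i!}\Bigl(\frac{n+1}{2}\Bigr)^i .
\end{align*}
An index $i<n/2$ contributes a multiple of $t^i+t^{n-i}$, and the index $i=n/2$ contributes a multiple of $t^{n/2}$. This proves the formula.

For $1\le i\le n/2$, the ratios $y_i/y_{i-1}=(n+1)/(2i)$ exceed $1$ and strictly decrease. The remaining ratios are their reciprocals in reverse order, preceded by a ratio equal to $1$ when $n$ is odd. So the whole sequence of ratios strictly decreases.
\end{proof}

For example, $Y_{\K_3}=2+3t+2t^2$ and $Y_{\K_4}=6+12t+12t^2+6t^3$.

\subsection{Arrangements of type \texorpdfstring{$G(q,q,n)$}{G(q,q,n)}}
Let $q\ge2$. For $n\ge2$, let $\D_n^\circ$ be obtained from $\D_n$ by deleting all joints. It has rank $n$. For cyclic $G$ it is the matroid of the reflection arrangement of $G(q,q,n)$, and the case $q=2$ is type $D_n$.

\begin{theorem}\label{thm:typeD}
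For $n\ge2$,
\[
Q_{\D_n^\circ}=Q_{\D_n}-n(1+t)\,Q_{\D_{n-1}}
+n\sum_{0\le k\le (n-2)/2}\binom{n-1}{2k+1}q^{2k}\tau_k\,t^{k+1}\,Q_{\D_{n-2k-2}} .
\]
\end{theorem}

\begin{proof}
The flats of $\D_n^\circ$ are indexed by the data in \S\ref{sec:dowlingdef}(i) with $|S|\ne1$. Restrictions are as in (ii), with $\D_{|S|}^\circ$ in place of $\D_{|S|}$ and with $\D_0^\circ$ the empty matroid.

Now consider contractions, and put $k=|\pi|$. A block $B\in\pi$ acquires a joint when there is an edge from $B$ to $S$, or an edge inside $B$ that does not belong to the flat. So the simplified contraction is $\D_k$ if $|S|\ge2$. If $S=\varnothing$, it is $\D_k$ with the joints of the $j$ singleton blocks deleted, and it still has rank $k$. Delete these joints one at a time. At each step the joint is not a coloop, and contracting it gives $\D_{k-1}$ after simplification. By deletion--contraction, the absolute M\"obius number of the resulting matroid is $\mu_k-j\mu_{k-1}$.

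Put
\[
\cF^\circ=1+\sum_{n\ge2}Q_{\D_n^\circ}\frac{x^n}{n!},\qquad
\cY^\circ=1+\sum_{n\ge2}Y_{\D_n^\circ}\frac{x^n}{n!}.
\]
We argue as in Proposition~\ref{prop:dowling}. The correction $-j\mu_{k-1}$ amounts to marking one singleton block, and it contributes $-tx\,\mathcal M_q$. Therefore
\[
\cY^\circ=(\cF^\circ-tx)\,\mathcal M_q ,
\]
where the coefficient of $x$ vanishes on both sides. By Lemma~\ref{lem:criterion} and induction, $\cF^\circ$ is the only series $1+O(x^2)$ that makes the right-hand side self-reciprocal and whose coefficient of $x^n$ has degree less than $n/2$ for all $n\ge2$.

Let
\[
\cC=\sum_{k\ge0} q^{2k}\tau_k\,t^k\frac{x^{2k+1}}{(2k+1)!}
\]
be the series of labelled triangular cacti. We claim that $\cF^\circ$ equals
\[
\mathcal R=tx+\cF_q\cdot\bigl(1-(1+t)x+tx\,\cC\bigr).
\]
Since $\cF_q=1+x+O(x^2)$, we have $\mathcal R=1+O(x^2)$. The series $1-(1+t)x+tx\,\cC$ is self-reciprocal, because $tx\,\cC$ is a combination of the monomials $t^{k+1}x^{2k+2}$. Hence
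\[
(\mathcal R-tx)\,\mathcal M_q=\cY_q\cdot\bigl(1-(1+t)x+tx\,\cC\bigr)
\]
is self-reciprocal.

It remains to check the degrees. Give the monomial $t^kx^n$ the weight $n-2k$. By Theorem~\ref{thm:dowling} and~\eqref{eq:defect}, the series $\cF_q-1-\cC$ contains only monomials of weight at least $2$, while all monomials of $\cC$ have weight $1$. Write
\[
\mathcal R=\cF_q(1-x)+tx\bigl(1-\cF_q(1-\cC)\bigr).
\]
The first summand is $1$ plus terms of positive weight. In the second summand, the bracket has only terms of weight at least $2$, and $tx$ has weight $-1$. So every nonconstant term of $\mathcal R$ has positive weight, which is the required degree bound.

This proves the claim. The theorem follows by taking the coefficient of $x^n/n!$.
\end{proof}

\begin{example}
For type $D_3$, the theorem gives
\[
(15+4t)-9(1+t)+6t=6+t .
\]
This agrees with $Q_{\K_4}$, as it must since $D_3=A_3$. For type $D_4$ it gives $45+24t$.
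\end{example}

\begin{remark}
The formula of Theorem~\ref{thm:typeD} contains a subtraction, so it is not a combinatorial interpretation in the sense of Theorem~\ref{thm:dowling}. We have also not determined whether the polynomials $Q_{\D_n}$ are log-concave for all $n$. They are not always real-rooted, since $Q_{\K_7}$ has negative discriminant.
\end{remark}

\end{document}
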